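\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\sg}{\sigma}
\newcommand{\g}{\mathbf{g}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Koebe and Kraus Theorems for Maximal Surfaces and Univalent Harmonic Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every univalent harmonic mapping of the disk, whatever its dilatation, is shown to be a null projection of an acausal maximal surface in $\R^{2,2}$. All such surfaces satisfy Bieberbach's inequality and Koebe's distortion and one-quarter theorems, with the classical constants. In Minkowski space they also satisfy a sharp form of Kraus's bound for the Schwarzian derivative, with a term for the Gaussian curvature. It follows that the Jacobian of any univalent harmonic mapping, once multiplied by a suitable positive harmonic function, obeys the distortion theorem for conformal mappings. The place of the area theorem is taken by a variance inequality that comes from total positivity.
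\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Injectivity restricts the first few derivatives of an analytic function. The two basic restrictions are due to Bieberbach and to Kraus; see \cite{duren:univalent}. We record them together, writing $Sf=(f''/f')'-\frac12(f''/f')^2$ for the Schwarzian derivative.

\begin{theorem} \label{theorem:classical}
Let $f$ be analytic and injective in the unit disk $\D$. Then for $z\in\D$,
\begin{list}{}{\setlength\leftmargin{.25in}}
\item[(a)] $\displaystyle \Big|(1-|z|^2)\frac{f''(z)}{2f'(z)}-\bar z\Big|\le 2$;
\item[(b)] $\displaystyle |Sf(z)|\le \frac{6}{(1-|z|^2)^2}$.
\end{list}
\end{theorem}

Part (a) is the source of Koebe's distortion and covering theorems. Part (b) has a converse, found by Nehari, in which $6$ is replaced by $2$.

Now let $f=h+\bar g$ be a sense-preserving harmonic mapping of $\D$, with dilatation $\omega=g'/h'$ and Jacobian $J=|h'|^2-|g'|^2>0$. When $\omega$ is a square, $f$ lifts to a minimal surface in $\R^3$ with metric $e^{2\sg}|dz|^2$, where $e^\sg=|h'|+|g'|$. Its Schwarzian and curvature are
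\begin{equation} \label{eq:S-and-K}
\Sch=2(\sg_{zz}-\sg_z^2),\qquad K=-e^{-2\sg}\Delta\sg .
\end{equation}
Chuaqui, Duren and Osgood carried the sufficient conditions over to these surfaces. They proved in \cite{cdo:lift} that the lift is injective if $|\Sch|+e^{2\sg}|K|\le 2(1-|z|^2)^{-2}$, and in \cite{cdo:aw} they constructed its Ahlfors-Weill extension. The necessary conditions do not carry over to embedded minimal disks, since pieces of the helicoid have arbitrarily large Schwarzian.

For the plane mapping $f$ the search for necessary conditions goes back to Clunie and Sheil-Small \cite{css}. They conjectured sharp coefficient bounds for injective $f$ normalized by $h(z)=z+a_2z^2+\cdots$ and $g(0)=g'(0)=0$, beginning with $|a_2|\le 5/2$. That inequality follows from Theorem \ref{theorem:classical} when $h+\epsilon g$ is injective for some unimodular $\epsilon$, but there may be no such $\epsilon$ \cite{starkov}. It was proved in general only recently, by Zhong \cite{zhong}, through an analysis of extremal step functions.

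In this paper we show that every injective harmonic mapping has a lift of a different kind, and that the classical distortion theory holds for these lifts with no change in the constants.

Let $\R^{2,2}$ be the space of pairs $(P,Q)$ of complex numbers with the quadratic form $|P|^2-|Q|^2$. Minkowski space $\R^{2,1}$ is the subspace where $Q$ is real. A \emph{maximal disk} is a harmonic map $X=(P,Q)\colon\D\to\R^{2,2}$ that is a conformal spacelike immersion,
\[
|dP|^2-|dQ|^2=e^{2\sg}|dz|^2 .
\]
We define its Schwarzian $\Sch X$ and curvature $K$ by \eqref{eq:S-and-K}. Here $K\ge 0$. The disk is \emph{acausal} if all of its chords are spacelike:
\[
|Q(z_1)-Q(z_2)|<|P(z_1)-P(z_2)|,\qquad z_1\ne z_2 .
\]
A spacelike graph over a convex domain has this property, and when $Q=0$ it is just the injectivity of a conformal mapping. The maximal disks in $\R^{2,1}$ lie over the same harmonic mappings $P=h+\bar g$ as the minimal surfaces above, but with $e^\sg=|h'|-|g'|$.

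\begin{theorem} \label{theorem:lift}
A sense-preserving harmonic mapping $f$ of $\D$ is injective if and only if $f=P+Q$ for some acausal maximal disk $(P,Q)$ in $\R^{2,2}$. The disk can be chosen so that $e^{2\sg}=mJ$, where $m$ is a positive harmonic function with $m(0)=1$.
\end{theorem}

Our main result is the counterpart of Theorem \ref{theorem:classical}.

\begin{theorem} \label{theorem:main}
Let $X$ be an acausal maximal disk in $\R^{2,2}$.
\begin{list}{}{\setlength\leftmargin{.25in}}
\item[(a)] For every $z\in\D$,
\begin{equation} \label{eq:bieberbach}
\big|(1-|z|^2)\sg_z(z)-\bar z\big|\le 2 .
\end{equation}
\item[(b)] If $X$ lies in $\R^{2,1}$, then for every $z\in\D$,
\begin{equation} \label{eq:kraus}
|\Sch X(z)|+\tfrac12 e^{2\sg(z)}K(z)\le\frac{6}{(1-|z|^2)^2}.
\end{equation}
\end{list}
None of the constants $2$, $\frac12$, $6$ can be improved.
\end{theorem}

\begin{corollary} \label{corollary:koebe}
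Let $X$ be an acausal maximal disk in $\R^{2,2}$ with $X(0)=0$ and $\sg(0)=0$. Then for $|z|=r$,
\[
\frac{1-r}{(1+r)^3}\le e^{\sg(z)}\le\frac{1+r}{(1-r)^3},
\qquad
\sqrt{|P(z)|^2-|Q(z)|^2}\ge\frac{r}{(1+r)^2}.
\]
In particular the set where $|P|^2-|Q|^2\le\rho^2$ is compact for $0<\rho<1/4$.
\end{corollary}

\begin{corollary} \label{corollary:jacobian}
For each injective, sense-preserving harmonic mapping of $\D$ there is a positive harmonic function $m$, with $m(0)=1$, such that for $|z|=r<1$,
\begin{equation} \label{eq:jacobian}
\big|(1-|z|^2)(\log mJ)_z-2\bar z\big|\le 4,
\qquad
\frac{(1-r)^2}{(1+r)^6}\le \frac{m(z)J(z)}{J(0)}\le\frac{(1+r)^2}{(1-r)^6}.
\end{equation}
\end{corollary}

With $m=1$ these are the sharp inequalities for conformal mappings. Harnack's inequality gives $(1-|z|^2)|(\log m)_z|\le 1$, so \eqref{eq:jacobian} implies $|(1-|z|^2)(\log J)_z-2\bar z|\le 5$. This is the invariant form of Zhong's inequality $|a_2|\le 5/2$, which thus appears as the sum of Bieberbach's inequality and Harnack's. Corollary \ref{corollary:jacobian} says more: a single positive harmonic function accounts for the whole excess over the conformal bound, at all points simultaneously. We do not prove the Clunie--Sheil-Small conjecture for the higher coefficients.

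One example shows the sharpness in Theorem \ref{theorem:main}. Write $(1+z)/(1-z)=x+iy$, $x>0$, and define a surface of Enneper type in $\R^{2,1}$ by
\begin{equation} \label{eq:enneper}
\Re P+Q=\tfrac13x^3-xy^2,\qquad \Re P-Q=x,\qquad \Im P=xy .
\end{equation}
The coordinates are harmonic, and the squared length of the chord joining the points with parameters $(x_1,y_1)$ and $(x_2,y_2)$ is
\[
\tfrac13(x_1-x_2)^2(x_1^2+x_1x_2+x_2^2)+x_1x_2(y_1-y_2)^2 .
\]
Hence \eqref{eq:enneper} is an acausal maximal disk with metric $x^2(dx^2+dy^2)$, that is, $e^\sg=2(1-|z|^2)|1-z|^{-4}$. Equality holds in \eqref{eq:bieberbach} at every point. At the origin $\Sch X=-4$ and $e^{2\sg}K=4$, which gives equality in \eqref{eq:kraus}. Up to normalization $P+Q$ is the harmonic Koebe function of \cite{css}. The analytic Koebe function, with $Q=0$, also gives equality in both parts of the theorem, as well as in Corollary \ref{corollary:koebe}.

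\smallskip

The lift is constructed in Section \ref{section:lift}. In Section \ref{section:spinors} we continue an acausal disk to an entire spacelike surface and describe it by generalized analytic functions. Section \ref{section:area} contains the main step, a substitute for the area theorem. There we write a polynomial as an average over random interpolation nodes with positive determinantal weights. That device, and the use of variances with it, appear in \cite{zhong} for extremal step functions. Here no extremal problem is involved, and the weights are shown to be positive by counting zeros. The two parts of Theorem \ref{theorem:main} are proved in Sections \ref{section:part-a} and \ref{section:part-b}.

\section{Construction of the Lift and Proof of Theorem \ref{theorem:lift}} \label{section:lift}

If $(P,Q)$ is acausal then $P+Q$ is plainly injective. For the converse let $f$ be injective. We look for $f^*=P-Q$. Since $|P|^2-|Q|^2=\Re\{f\overline{f^*}\}$, acausality means
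\begin{equation} \label{eq:monotone}
\Re\big\{(f(z_1)-f(z_2))\overline{(f^*(z_1)-f^*(z_2))}\big\}>0,\qquad z_1\ne z_2 .
\end{equation}
Thus $f^*\circ f^{-1}$ is to be a vector field that increases all distances.

Fix $r<1$ and let $\D_r$ be the disk $|z|<r$. Choose a smooth Riemannian metric $\g=(g_{ij})$ on the plane whose pullback by $f$ is $|dz|^2$ on $\D_r$, and an open disk $B$ containing $f(\overline{\D}_r)$.

\begin{lemma} \label{lemma:strain}
There are a smooth positive function $\mu$ and a smooth vector field $Y$ on $B$ such that the symmetric part of $DY$ is $\mu\g$.
\end{lemma}

\begin{proof}
Consider the elliptic operator $L=g_{22}\partial_1^2-2g_{12}\partial_1\partial_2+g_{11}\partial_2^2$ on a disk $B'\supset\overline B$. By the maximum principle and the Fredholm alternative \cite{gt}, the Dirichlet problems for $L$ and for its adjoint $L^*$ are uniquely solvable. Let $\rho\ge0$ be smooth, not identically zero, and supported in $B'\setminus\overline B$. Solve $L^*\mu=-\rho$ with $\mu=0$ on $\partial B'$.

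If $\varphi\ge0$ is smooth and $Lv=-\varphi$ with $v=0$ on $\partial B'$, then $v\ge0$, and so $\int\mu\varphi=\int\rho v\ge0$. Hence $\mu\ge0$, and $\mu>0$ in $B'$ by the strong maximum principle.

Put $e_{ij}=\mu g_{ij}$. On $B$ the equation $L^*\mu=0$ says that the form
\[
(\partial_1e_{12}-\partial_2e_{11})\,dx_1+(\partial_1e_{22}-\partial_2e_{12})\,dx_2
\]
is closed. Let $\tau$ be a primitive. Then $(e_{11},\,e_{12}-\tau)$ and $(e_{12}+\tau,\,e_{22})$ are gradients, and we take their potentials as the components of $Y$.
\end{proof}

Let $f_r^*=Y\circ f$ on $\D_r$. Integrating $DY$ along segments in $B$ shows that $f_r^*$ satisfies \eqref{eq:monotone}. Moreover
\begin{equation} \label{eq:strain}
\Re\{df\,\overline{df_r^*}\}=(\mu\circ f)\,|dz|^2 .
\end{equation}
Define $M_r=(f_r^*)_z/h'$. The coefficient of $dz^2$ in \eqref{eq:strain} vanishes, so
\begin{equation} \label{eq:M}
(f_r^*)_z=M_rh',\qquad (f_r^*)_{\bar z}=-\overline{M_rg'} .
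\end{equation}
Equating the mixed derivatives gives $(M_r)_{\bar z}\,h'=-\overline{(M_r)_{\bar z}\,g'}$. Because $|g'|<|h'|$, the function $M_r$ is analytic, and therefore $f_r^*$ is harmonic. The left side of \eqref{eq:strain} now equals $(\Re M_r)J\,|dz|^2$, so $\Re M_r>0$.

Multiplying $f_r^*$ by a positive constant, or adding to it a constant or an imaginary multiple of $f$, preserves \eqref{eq:monotone} and the form of \eqref{eq:M}. We may therefore assume $M_r(0)=1$ and $f_r^*(0)=0$. Along some sequence $r\to1$ the functions $M_r$ converge locally uniformly to an analytic function $M$ in $\D$ with $M(0)=1$ and $m=\Re M>0$. The mappings $f_r^*$ converge to a harmonic mapping $f^*$ with $\Re\{df\,\overline{df^*}\}=mJ\,|dz|^2$, and \eqref{eq:monotone} holds with $\ge$ in place of $>$.

If equality held for a pair $z_1\neq z_2$, then for some real $c$ the mapping $f^*-icf$ would take the same value at both points. But this mapping has Jacobian $|M-ic|^2J>0$ and is a locally uniform limit of the mappings $f_r^*-icf$, which are injective by \eqref{eq:monotone}. So it is injective too. Hence \eqref{eq:monotone} holds, and $P=\frac12(f+f^*)$, $Q=\frac12(f-f^*)$ is the required disk. This proves Theorem \ref{theorem:lift}.

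\subsection*{Remarks} The lift places $f$ in a family of injective harmonic mappings, namely $P+\alpha Q$ and $P+\alpha\overline Q$ for $|\alpha|\le1$. The central member $P$ has dilatation $\omega(1-M)/(1+M)$, which vanishes at the origin to a higher order than $\omega$ does.

The construction has discrete ancestors. The field $Y$ is an expansive motion in the sense of Connelly, Demaine and Rote \cite{cdr}. The passage between $P+Q$ and $(P,Q)$ is analogous to the one between the T-graphs of Kenyon and Sheffield \cite{ks} and the t-embeddings with their origami maps studied by Chelkak, Laslier and Russkikh \cite{clr}.

\section{Two Lemmas on Generalized Analytic Functions} \label{section:spinors}

We call $(\iota,U)$ an \emph{admissible pair} if $\iota(z)=z+O(z^2)$ is analytic and injective in a neighborhood of $\overline\D$, and $U$ is a smooth complex function on $\C$ with compact support disjoint from $\iota(\overline\D)$. We use $z$ as a coordinate near $\iota(\overline\D)$ through $\zeta=\iota(z)$, and we study the equation
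\begin{equation} \label{eq:vekua}
\chi_{\bar\zeta}=U\overline\chi .
\end{equation}
Its solutions form a real vector space. They are analytic off the support of $U$, and there we allow them to have poles. The first lemma is standard \cite{vekua}.

\begin{lemma} \label{lemma:solutions}
\begin{list}{}{\setlength\leftmargin{.25in}}
\item[$(i)$] A solution of \eqref{eq:vekua} on $\overline\C$ that is not identically zero has as many zeros as poles, each zero having positive multiplicity.
\item[$(ii)$] For each integer $k$ and each $\lambda\in\C$ there is exactly one solution $\chi^k_\lambda$ on $\C\setminus\{0\}$ such that $\zeta^k\chi^k_\lambda$ is bounded and tends to $\lambda$ at $0$.
\end{list}
\end{lemma}

\begin{proof}
Let $s$ be the Cauchy transform of the bounded function $U\overline\chi/\chi$, taken to be $0$ where $\chi=0$. Then $s$ is continuous on $\overline\C$ and $e^{-s}\chi$ is meromorphic, hence rational. This gives $(i)$.

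The operator $\bar\partial$ from $C^{1,\alpha}$ functions to $C^\alpha$ forms on the sphere has real index $2$, and the term of order zero is a compact perturbation. So the bounded solutions form a space of dimension at least $2$. By $(i)$, evaluation at $0$ is injective on this space, which proves $(ii)$ for $k=0$. In general $\chi$ solves \eqref{eq:vekua} if and only if $\zeta^k\chi$ solves the equation with coefficient $U\zeta^k\bar\zeta^{-k}$.
\end{proof}

Since $\chi^k_\lambda$ is real-linear in $\lambda$, it has an expansion
\begin{equation} \label{eq:expansion}
z^k\chi^k_\lambda=\lambda(1+A_kz+B_kz^2+\cdots)+\bar\lambda(p_kz+\cdots),\qquad z\in\D .
\end{equation}
We also put $\Lambda_U=\Im\{\overline{\chi^0_1}\,\chi^0_i\}$, so that in $\D$
\begin{equation} \label{eq:Lambda}
\Lambda_U=|1+A_0z+B_0z^2+\cdots|^2-|p_0z+\cdots|^2 .
\end{equation}
Using another basis of the bounded solutions changes $\Lambda_U$ only by a constant factor.

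The next lemma rests on the generalized Weierstrass representation of surfaces in four dimensions; compare \cite{konopelchenko}.

\begin{lemma} \label{lemma:spinors}
Let $X(z)=X_0(rz)$, where $X_0$ is an acausal maximal disk and $0<r<1$. Then there are an admissible pair $(\iota,U)$ and a constant $C$ such that the metric of $X$ is given by
\begin{equation} \label{eq:metric}
e^{2\sg}=C\,\Lambda_U\,\Lambda_{\overline U}\,|\iota'|^2 .
\end{equation}
If $X$ lies in $\R^{2,1}$ then $U$ can be taken real.
\end{lemma}

\begin{proof}
The mapping $P$ is a diffeomorphism, and after replacing it by $\overline P$ if necessary we may assume that it is sense-preserving. Let $\Omega$ be the image under $P$ of a disk $|z|<r'$, with $1<r'<1/r$. The function $\Psi=Q\circ P^{-1}$ has a Lipschitz constant less than $1$ on $\overline\Omega$. This follows by compactness, because chords and tangent vectors are spacelike.

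Set $\Psi=0$ outside a sufficiently large disk. By Kirszbraun's theorem $\Psi$ extends to $\C$, still with a Lipschitz constant less than $1$. Replace it by $\rho\Psi+(1-\rho)\Psi_\varepsilon$, where $\Psi_\varepsilon$ is a mollification and $\rho$ is a cutoff function supported in $\Omega$ and equal to $1$ near $P(\overline\D)$. For small $\varepsilon$ we obtain a smooth function of compact support whose derivative has norm less than $1$. It can be taken real if $Q$ is real.

Its graph is a spacelike surface that continues $X(\overline\D)$ and is a plane outside a compact set. By uniformization it has a sense-preserving conformal parameter $\zeta\in\C$, which we normalize so that $\zeta=\iota(z)=z+O(z^2)$ near $\overline\D$. We keep the names $P$ and $Q$ for the coordinates of the whole surface, and form the matrix
\[
\mathbf X=\begin{pmatrix}P&Q\\ \overline Q&\overline P\end{pmatrix}.
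\]
Conformality says that $\det\mathbf X_\zeta=0$. The function $P_\zeta$ has no zeros, and it is analytic and nonzero at $\infty$. Hence $\mathbf X_\zeta=st^T$ for column vectors $s=(s_1,s_2)^T$ and $t=(t_1,t_2)^T$, smooth on $\overline\C$, with $s_1=t_1=\sqrt{P_\zeta}$. They are analytic near $\iota(\overline\D)$ and near $\infty$, and the metric of the surface is
\begin{equation} \label{eq:spinor-metric}
(|s_1|^2-|s_2|^2)(|t_1|^2-|t_2|^2)\,|d\zeta|^2 .
\end{equation}

Write $s^*=(\bar s_2,\bar s_1)^T$. By \eqref{eq:spinor-metric} both $s,s^*$ and $t,t^*$ are bases of $\C^2$, so
\[
s_{\bar\zeta}=\alpha s+Us^*,\qquad t_{\bar\zeta}=\beta t+Vt^*,
\]
with smooth coefficients that vanish near $\iota(\overline\D)$ and $\infty$. Then
\[
\mathbf X_{\zeta\bar\zeta}=(\alpha+\beta)\,st^T+U\,s^*t^T+V\,s\,t^{*T}.
\]
Like $\mathbf X$, this matrix is unchanged when its entries are conjugated and both its rows and its columns are interchanged. That operation sends $ab^T$ to $a^*b^{*T}$. It follows that $\alpha+\beta=0$ and $V=\overline U$.

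If $Q$ is real then $s=t$, so $\alpha=\beta=0$ and $U$ is real. In general let $\gamma$ be the Cauchy transform of $\alpha$, and replace $s$, $t$, $U$ by $e^{-\gamma}s$, $e^{\gamma}t$, $e^{\bar\gamma-\gamma}U$. Again $\alpha=\beta=0$. Now the functions $\lambda s_1+\bar\lambda s_2$, $\lambda\in\C$, are all the bounded solutions of \eqref{eq:vekua}, so $|s_1|^2-|s_2|^2$ is a constant multiple of $\Lambda_U$. Similarly $|t_1|^2-|t_2|^2$ is a constant multiple of $\Lambda_{\overline U}$, and \eqref{eq:spinor-metric} becomes \eqref{eq:metric}.
\end{proof}

The equations for $U$ and $\overline U$ are dual. If $\chi$ solves the first and $\psi$ the second, then $(\chi\psi)_{\bar\zeta}=2\Re\{U\overline\chi\psi\}$ is real, and so the form $\Re\{\chi\psi\,d\zeta\}$ is closed. When $\chi$ and $\psi$ have no poles in $\C\setminus\{0\}$ and $\chi\psi=O(\zeta^{-2})$ at $\infty$, Stokes' theorem gives
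\begin{equation} \label{eq:residue}
\operatorname*{Res}_{\zeta=0}\ \chi\psi\,d\zeta\ \in\ \R .
\end{equation}

\section{Total Positivity and an Area Theorem} \label{section:area}

This section is devoted to one inequality for the coefficients in \eqref{eq:expansion}.

\begin{lemma} \label{lemma:area}
For every admissible pair and every $k$, the number
\begin{equation} \label{eq:c}
c_k=B_k-B_{k+1}-A_k(A_k-A_{k+1})+p_k\overline{p}_{k+1}
\end{equation}
satisfies $|c_k|\le 1-|p_k|^2$.
\end{lemma}

When $U=0$ we have $\chi^k_\lambda=\lambda\iota^{-k}$ and $c_k=-b_1$, where $1/\iota=z^{-1}+b_0+b_1z+\cdots$. In that case the lemma is the inequality $|b_1|\le1$ from Gronwall's area theorem.

Neither $c_k$ nor $p_k$ changes if all the series \eqref{eq:expansion} are multiplied by one analytic function with value $1$ at the origin. Multiplying by $(\zeta/z)^k$ and changing $U$ as in Lemma \ref{lemma:solutions}, we see that it is enough to treat $k=0$.

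Let $E=\overline\C\setminus\iota(\D)$, and parametrize its boundary by $z=e^{i\theta}$. Let $\xi$ map $E$ conformally onto $|\xi|\ge1$, fixing $\infty$. It continues analytically across $\partial E$, where $\xi=e^{i\vartheta(\theta)}$ with $\vartheta'>0$. A solution of \eqref{eq:vekua} on $E$ that is real on $\partial E$, apart from poles there, extends by reflection to a solution of an equation of the same type on the $\xi$-sphere. Lemma \ref{lemma:solutions}$(i)$ applies to it. Thus, if it is not identically zero and has no other poles,
\begin{equation} \label{eq:count}
\text{(number of zeros on $\partial E$)}\ \le\ \text{(number of poles on $\partial E$)},
\end{equation}
counted with multiplicity.

\begin{lemma} \label{lemma:kernel}
The solutions on $E$ without poles that are real on $\partial E$ are the real multiples of one such solution $\chi_*$, which has no zeros on $\partial E$. For each $y\in\R/2\pi\mathbb Z$ there is a solution $G_y$ on $E$, real on $\partial E$, whose only pole is at $z=e^{iy}$, such that
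\[
G_y(e^{i\theta})=\tfrac12\cot\tfrac12(\theta-y)+R(\theta,y)
\]
with $R$ smooth on the torus. For smooth real $v$, the function $\frac1\pi\int_0^{2\pi}G_y\,v(y)\,dy$ is a solution in the interior of $E$ with boundary values
\begin{equation} \label{eq:boundary-values}
\mathcal Hv(\theta)+\frac1\pi\int_0^{2\pi}R(\theta,y)v(y)\,dy+iv(\theta),
\end{equation}
where $\mathcal Hv$ is the conjugate function of $v$.
\end{lemma}

\begin{proof}
On $C^{1,\alpha}$ functions that are real on $\partial E$, the operator $\chi\mapsto(\chi_{\bar\zeta}-U\overline\chi)\,d\bar\zeta$ has index $1$, as it does when $U=0$. By \eqref{eq:count}, evaluation at a boundary point is injective on its kernel. So the kernel has dimension $1$, and the operator has a bounded right inverse.

Put
\[
\kappa_y=\frac{i\vartheta'(y)}2\,\frac{\xi+e^{i\vartheta(y)}}{\xi-e^{i\vartheta(y)}}.
\]
On $\partial E$ this equals $\frac12\vartheta'(y)\cot\frac12(\vartheta(\theta)-\vartheta(y))$, which differs from $\frac12\cot\frac12(\theta-y)$ by a smooth function. Let $G_y=\kappa_y+\rho_y$, where $\rho_y$ is obtained by applying the right inverse to $U\overline\kappa_y\,d\bar\zeta$. The function $\rho_y$ depends smoothly on $y$ and, by reflection, is analytic in a fixed neighborhood of $\partial E$. Hence $R$ is smooth. Formula \eqref{eq:boundary-values} follows from the Schwarz integral formula for $|\xi|>1$.
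\end{proof}

Let $W$ be the closed real subspace of $L^2(\partial\D)$ consisting of the functions \eqref{eq:boundary-values}, for real $v\in L^2$, plus real multiples of $\chi_*$. By Lemma \ref{lemma:kernel} it contains the boundary values of every smooth solution on $E$, in particular those of $\chi^0_\lambda$ and $\chi^1_\lambda$.

We next form a finite model of $W$. Let $N=2d\ge4$, and for $0\le j<2N$ let $\theta_j=\pi j/N$ and $\eta_j=e^{i\theta_j}$. To each solution
\begin{equation} \label{eq:discrete-solution}
\chi=c\chi_*+\frac2N\sum_{j\text{ odd}}v_jG_{\theta_j},\qquad c,\,v_j\in\R,
\end{equation}
we attach the vector $u\in\R^{2N}$ with
\[
u_{2l}=(-1)^l\chi(\eta_{2l}),\qquad u_{2l+1}=(-1)^lv_{2l+1}.
\]
These vectors form a space $W_N$ of dimension $N+1$. Write it as the kernel of a real $(N-1)\times2N$ matrix $L$. For a set $I$ of $N-1$ indices, taken in increasing order, let $L_I$ be the corresponding minor. The next argument is an instance of the classical relation between sign changes and total positivity \cite{gk}.

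\begin{lemma} \label{lemma:positive}
The minors $L_I$ are all nonzero and have the same sign.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a set of $N$ indices, $n$ of them odd, and let $u\ne0$ be any vector of $W_N$ supported in $\Gamma$. Such vectors exist, by counting dimensions. The corresponding $\chi$ has at most $n$ poles, and it vanishes at the $n$ even nodes outside $\Gamma$. By \eqref{eq:count} it has exactly $n$ poles, these $n$ zeros are simple, and it has no other zeros on the circle. In particular $u_j\neq0$ for every $j\in\Gamma$.

Let $\varepsilon_j$ be the sign of $(-1)^{\lfloor j/2\rfloor}\chi$ on the arc $\theta_j<\theta<\theta_j+\pi/N$. At an even node the factor $(-1)^{\lfloor j/2\rfloor}$ changes sign, while $\chi$ changes sign exactly when $u_j=0$. At an odd node the factor does not change, while $\chi$ changes sign exactly when $u_j\ne0$. Thus $\varepsilon_j=-\varepsilon_{j-1}$ exactly when $j\in\Gamma$. Furthermore $\varepsilon_j$ is the sign of $u_j$ for $j\in\Gamma$; at an odd node this is because $\chi\sim 2v_j/(N(\theta-\theta_j))$. So the entries of $u$ on $\Gamma$ alternate in sign.

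It follows that no nonzero vector of $W_N$ is supported on fewer than $N$ indices, so no $L_I$ vanishes. If $\Gamma=\{j_1<\dots<j_N\}$, Cramer's rule shows that $u_{j_a}$ is proportional to $(-1)^aL_{\Gamma\setminus\{j_a\}}$. Hence these $N$ minors have one sign. Any two sets $I$ are joined by a chain of exchanges of one element, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:area}]
Fix $\nu\in\C$ and let $b(z)=\nu/z+\bar\nu z$, which is real on $\partial\D$. For real $t$ we look for a function $F_t$ in the Hardy space $H^2$ with
\begin{equation} \label{eq:problem}
F_t(0)=\lambda,\qquad e^{-tb}F_t\in W .
\end{equation}
We will compute how $F_t'(0)$ varies with $t$, and then use the finite model to show that the variation has a sign.

\smallskip
\emph{The deformation.} Define $R_t$ by
\[
e^{tb(e^{i\theta})-tb(e^{iy})}G_y(e^{i\theta})=\tfrac12\cot\tfrac12(\theta-y)+R_t(\theta,y).
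\]
It is smooth in all three variables. For $F\in H^2$ we have $\mathcal H(\Im F)=\Re F(0)-\Re F$. Therefore $e^{-tb}F\in W$ if and only if, for some real $c$, the function
\[
\mathcal A_t(F,c)=2\Re F-\Re F(0)-\frac1\pi\int_0^{2\pi}R_t(\,\cdot\,,y)\Im F(e^{iy})\,dy-c\,e^{tb}\chi_*
\]
vanishes on the circle.

As an operator from $zH^2\times\R$ to real $L^2$, $\mathcal A_t$ is a compact perturbation of the isomorphism $(F,c)\mapsto2\Re F-c$. It is injective for $t=0$. Indeed, if $\mathcal A_0(F,c)=0$ then $F$ is smooth on the circle, and by Lemma \ref{lemma:kernel} it continues to a solution on $\overline\C$ without poles. Since $F(0)=0$, this solution vanishes identically, and then $c=0$. Hence $\mathcal A_t$ is invertible for small $|t|$, and \eqref{eq:problem} has a unique solution, depending smoothly on $t$. Write
\[
F_t'(0)=\lambda A(t)+\bar\lambda p(t).
\]

We have $F_0=\chi^0_\lambda$. The derivative $\dot F$ of $F_t$ at $t=0$ is the unique element of $zH^2$ with $\dot F-bF_0\in W$. By \eqref{eq:expansion} this element is
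\[
\dot F=b\chi^0_\lambda-\chi^1_{\nu\lambda}-\chi^0_\mu,
\qquad \mu=\nu\lambda(A_0-A_1)+\bar\lambda(\nu p_0-\bar\nu p_1).
\]
Taking the coefficient of $z$, and the part of it that is complex-linear in $\lambda$, we find
\begin{equation} \label{eq:derivative}
\begin{aligned}
A'(0)&=\bar\nu+\nu(B_0-B_1)-\nu A_0(A_0-A_1)-p_0(\bar\nu\bar p_0-\nu\bar p_1)\\
&=\bar\nu(1-|p_0|^2)+\nu c_0 .
\end{aligned}
\end{equation}

\smallskip
\emph{The finite problem.} A real trigonometric polynomial of degree at most $d$ can be written uniquely as $T=\Re\{z^{-d}F\}$, where $F$ is a polynomial of degree at most $d$ whose coefficient of $z^d$ is real. Since $\eta_j^{-d}=(-i)^j$,
\begin{equation} \label{eq:samples}
T(\eta_{2l})=(-1)^l\Re F(\eta_{2l}),\qquad T(\eta_{2l+1})=(-1)^l\Im F(\eta_{2l+1}).
\end{equation}
In place of \eqref{eq:problem} we require
\begin{equation} \label{eq:finite-problem}
F(0)=\lambda,\qquad \big(e^{-tb(\eta_j)}T(\eta_j)\big)_{0\le j<2N}\in W_N .
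\end{equation}
This is a system of $N-1$ real linear equations for the $N-1$ coefficients of $T$ of degree less than $d$. By the Cauchy-Binet formula its determinant is $\sum_Iw_I$, where
\[
w_I=L_I\,\Delta_I\exp\Big(-t\sum_{j\in I}b(\eta_j)\Big)
\]
and $\Delta_I$ is the determinant of the functions $1,\cos\theta,\sin\theta,\dots,\sin(d-1)\theta$ at the angles $\theta_j$, $j\in I$. These functions form a Chebyshev system on $[0,2\pi)$, so the $\Delta_I$ are nonzero and of one sign. By Lemma \ref{lemma:positive} the same is true of the $w_I$. Thus \eqref{eq:finite-problem} has a unique solution $F_{t,N}$, and the numbers $w_I/\sum w_I$ are probabilities. Let $\E_t$ denote the corresponding expectation.

Let $T_I$ be the trigonometric polynomial with leading term $\Re\{\lambda z^{-d}\}$ that vanishes at the nodes in $I$. Applying the Cauchy-Binet formula to the numerators in Cramer's rule shows that the solution of \eqref{eq:finite-problem} is $T=\E_t[T_I]$. The polynomial $2z^dT_I$ has constant term $\lambda$, and its coefficient of $z^{N}$ is $\bar\lambda$, so
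\[
2z^dT_I=\Big(\lambda-\bar\lambda z\prod_{j\in I}\eta_j\Big)\prod_{j\in I}(1-\bar\eta_jz).
\]
Hence $F_{t,N}'(0)=\lambda A^{(N)}(t)+\bar\lambda p^{(N)}(t)$, with $A^{(N)}(t)=-\E_t\big[\sum_{j\in I}\bar\eta_j\big]$. As $b(\eta_j)=2\Re\{\nu\bar\eta_j\}$,
\begin{equation} \label{eq:variance}
\frac{d}{dt}\,2\Re\{\nu A^{(N)}(t)\}
=-\frac d{dt}\,\E_t\Big[\sum_{j\in I}b(\eta_j)\Big]
=\operatorname{Var}_t\Big[\sum_{j\in I}b(\eta_j)\Big]\ \ge\ 0 .
\end{equation}

\smallskip
\emph{Passage to the limit.} For a trigonometric polynomial $v$ of degree less than $N$,
\[
\frac1N\sum_{j\text{ odd}}v(\theta_j)\cot\tfrac12(\theta_{2l}-\theta_j)=\mathcal Hv(\theta_{2l}).
\]
This follows on summing the identity $\sin n\delta\,\cot\frac12\delta=1+\cos n\delta+2\sum_{0<k<n}\cos k\delta$, $n\ge1$, over the odd multiples $\delta$ of $\pi/N$ in $(0,2\pi)$.

Let $\mathcal I_N$ denote interpolation at the $N$ even nodes by trigonometric polynomials of degree at most $d$ without the term $\sin d\theta$. Let $\Pi_dF$ be the Taylor polynomial of $F$ of degree $d$, and define
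\[
\mathcal A_{t,N}(F,c)=2\Re F-\Re F(0)
-\mathcal I_N\Big[\frac2N\sum_{j\text{ odd}}R_t(\,\cdot\,,\theta_j)\Im(\Pi_dF)(\eta_j)+c\,e^{tb}\chi_*\Big].
\]
By \eqref{eq:discrete-solution}, \eqref{eq:samples} and \eqref{eq:finite-problem} there is a real $c$ such that $\mathcal A_{t,N}(F_{t,N},c)$ vanishes at the even nodes. This function lies in the range of $\mathcal I_N$, so it vanishes identically.

Suppose that $R_t$ and $e^{tb}\chi_*$ are replaced by their Fourier partial sums of degree $d-1$ in each variable. Then the quadrature and the interpolation are exact, and $\mathcal A_{t,N}$ coincides with $\mathcal A_t$. The tails of these Fourier series decrease faster than any power of $N$, and their contribution to either operator is amplified by at most a fixed power of $N$. Therefore $\mathcal A_{t,N}\to\mathcal A_t$ in operator norm on $H^2\times\R$. For small $|t|$, the invertibility of $\mathcal A_t$ on $zH^2\times\R$ now gives $F_{t,N}\to F_t$ in $H^2$, and so $A^{(N)}(t)\to A(t)$.

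By \eqref{eq:variance} the function $\Re\{\nu A(t)\}$ is nondecreasing near $t=0$. With \eqref{eq:derivative} this says
\[
|\nu|^2(1-|p_0|^2)+\Re\{\nu^2c_0\}\ge0 .
\]
Since $\nu$ is arbitrary, $|c_0|\le1-|p_0|^2$.
\end{proof}

\section{Square Roots and Proof of Theorem \ref{theorem:main}, Part (a)} \label{section:part-a}

Composition with a M\"obius transformation of $\D$ onto itself preserves the class of acausal maximal disks. It also carries \eqref{eq:bieberbach} and \eqref{eq:kraus} at any point to the same inequalities at the origin. Replacing $X(z)$ by $X(rz)$, and letting $r\to1$ at the end, we may assume that Lemma \ref{lemma:spinors} applies. For part (a) we must show that $|\sg_z(0)|\le2$.

Let $\psi_\mu$ be the bounded solution for the coefficient $\overline U$ with $\psi_\mu(0)=\mu$, and write
\[
\psi_\mu\,\iota'=\mu(1+A^*z+\cdots)+\bar\mu(p^*z+\cdots).
\]
From \eqref{eq:Lambda} and \eqref{eq:metric} we get $2\sg_z(0)=A_0+A^*$. By \eqref{eq:residue}, the residue of $\chi^2_\lambda\psi_\mu\,d\zeta$,
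\[
\lambda\mu(A_2+A^*)+\bar\lambda\mu\,p_2+\lambda\bar\mu\,p^*,
\]
is real for all $\lambda$ and $\mu$. Hence $A^*=-A_2$, and
\begin{equation} \label{eq:sigma-z}
2\sg_z(0)=A_0-A_2 .
\end{equation}

As in Bieberbach's proof we now take a square root. The functions
\[
\tilde\iota(w)=\sqrt{\iota(w^2)}=w+O(w^3),\qquad \widetilde U(\tau)=2\bar\tau\,U(\tau^2)
\]
form an admissible pair, and the equation for $\widetilde U$ is the pullback of \eqref{eq:vekua} by $\zeta=\tau^2$. We mark the quantities belonging to this pair with a tilde.

The new equation is invariant under $\tau\mapsto-\tau$. By the uniqueness in Lemma \ref{lemma:solutions}, each function $w^k\tilde\chi^k_\lambda$ is therefore even. So $\widetilde A_k=\tilde p_k=0$ for all $k$, and Lemma \ref{lemma:area} reduces to
\[
|\widetilde B_k-\widetilde B_{k+1}|\le1 .
\]
Uniqueness also gives $\tilde\chi^{2k}_\lambda(\tau)=\chi^k_\lambda(\tau^2)$, whence $\widetilde B_{2k}=A_k$. By \eqref{eq:sigma-z},
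\[
2|\sg_z(0)|=|\widetilde B_0-\widetilde B_4|\le\sum_{k=0}^3|\widetilde B_k-\widetilde B_{k+1}|\le4 .
\]
This proves part (a).

\begin{proof}[Proof of Corollaries \ref{corollary:koebe} and \ref{corollary:jacobian}]
Along a radius, \eqref{eq:bieberbach} gives
\[
\frac{2r-4}{1-r^2}\le\frac{\partial\sg}{\partial r}\le\frac{2r+4}{1-r^2},
\]
and integration yields the bounds for $e^{\sg(z)-\sg(0)}$. Corollary \ref{corollary:jacobian} follows by applying these bounds and \eqref{eq:bieberbach} to the disk of Theorem \ref{theorem:lift}.

It remains to estimate $\ell=(|P|^2-|Q|^2)^{1/2}$ when $X(0)=0$ and $\sg(0)=0$. This function is positive away from the origin. Let $\ell(z_0)$ be its minimum on $|z|=r$. If $|z|>r$, the segment from $0$ to $P(z)$ contains a point $P(z_1)$ with $|z_1|=r$, and acausality gives
\[
\big|\,|Q(z)|-|Q(z_1)|\,\big|\le|P(z)|-|P(z_1)| .
\]
Both $|P|+|Q|$ and $|P|-|Q|$ are thus at least as large at $z$ as at $z_1$, and so $\ell(z)\ge\ell(z_0)$. In other words, the set where $\ell<\ell(z_0)$ lies in $\D_r$.

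The gradient of $\ell$ in the induced metric is the tangential part of $X/\ell$. It has length at least $1$, because the normal planes are negative definite. The curve of steepest descent from $z_0$ therefore stays in $\overline\D_r$, tends to the origin, and has length at most $\ell(z_0)$. Hence
\[
\ell(z_0)\ge\int_0^r\frac{1-s}{(1+s)^3}\,ds=\frac r{(1+r)^2}. \qedhere
\]
\end{proof}

\section{The Schwarzian and Proof of Theorem \ref{theorem:main}, Part (b)} \label{section:part-b}

We keep the reductions of the previous section and suppose now that $X$ lies in $\R^{2,1}$, so that $U$ is real. Multiply all the series \eqref{eq:expansion} by $\sqrt{\iota'}$, and use the same letters for the new coefficients. As noted in Section \ref{section:area}, this does not affect Lemma \ref{lemma:area}. By \eqref{eq:metric}, $e^\sg$ is now a constant multiple of the right side of \eqref{eq:Lambda}. At the origin $\sg_z=A_0$, $\sg_{zz}=2B_0-A_0^2$ and $\sg_{z\bar z}=-|p_0|^2$, and therefore
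\begin{equation} \label{eq:at-origin}
\Sch X=4(B_0-A_0^2),\qquad e^{2\sg}K=4|p_0|^2 .
\end{equation}

Since $U=\overline U$, the residue of $\chi^j_\lambda\chi^k_\mu\,d\zeta$ is real whenever $j+k\ge2$. For $(j,k)=(1,1)$ and $(0,2)$ the residues are
\[
2\lambda\mu A_1+(\bar\lambda\mu+\lambda\bar\mu)p_1
\quad\text{and}\quad
\lambda\mu(A_0+A_2)+\bar\lambda\mu\,p_0+\lambda\bar\mu\,p_2 .
\]
Thus $A_1=0$, $p_1$ is real, and $p_2=\bar p_0$. For $(j,k)=(1,2)$ the residue is
\[
\lambda\mu(B_1+A_1A_2+B_2)+\bar\lambda\bar\mu\,p_1p_2
\]
plus multiples of $\bar\lambda\mu$ and $\lambda\bar\mu$. Thus $B_1+B_2=p_0p_1$. Substituting in \eqref{eq:c},
\[
c_0=B_0-B_1-A_0^2+p_0p_1,\qquad c_1=B_1-B_2+p_0p_1=2B_1 ,
\]
so that
\[
\Sch X(0)=4c_0+2c_1-4p_0p_1 .
\]
Two applications of Lemma \ref{lemma:area} give
\[
\begin{aligned}
|\Sch X(0)|&\le4(1-|p_0|^2)+2(1-|p_1|^2)+4|p_0||p_1|\\
&=6-2|p_0|^2-2(|p_0|-|p_1|)^2 .
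\end{aligned}
\]
In view of \eqref{eq:at-origin} this implies \eqref{eq:kraus} at the origin. The sharpness was shown in Section \ref{section:intro}, so Theorem \ref{theorem:main} is proved.

\subsection*{Remarks} The factorization of $\mathbf X_\zeta$ in Lemma \ref{lemma:spinors} is special to $\R^{2,2}$. We do not know whether \eqref{eq:bieberbach} holds in $\R^{2,n}$ for $n\ge3$, nor whether \eqref{eq:kraus} holds in $\R^{2,2}$.

The lift also turns the coefficient bounds conjectured by Clunie and Sheil-Small into a question about surfaces. For a normalized $f$, Section \ref{section:lift} gives $h'=(1+q)P_z$ and $g'=\omega(1+q)P_z$, where $\omega$ and $q=(1-M)/(1+M)$ map $\D$ into itself and fix the origin. The conjectured bounds would follow if, for every analytic $\beta$ with $|\beta|\le1$, the Taylor coefficients of $\beta P_z$ were dominated by those of $(1-z)^{-4}$, which is $P_z/P_z(0)$ for the surface \eqref{eq:enneper}. Theorem \ref{theorem:main} gives this for the coefficient of $z$. We have not proved it for the others.

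\end{document}
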